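\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\CF{\mathrm{Conf}}
\def\B{\mathrm{Braid}}
\def\Sv{\operatorname{\mathfrak{genus}}}
\def\cat{\operatorname{cat}}
\def\TC{\operatorname{TC}}
\def\STC{\operatorname{TC}^{\Sigma}}
\def\eps{\varepsilon}
\def\Si{\Sigma}
\def\m{\medskip}

\begin{document}

\title{Symmetrized topological complexity by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Basabe, Gonz\'alez, Rudyak, and
Tamaki that compares the two symmetric versions of the higher topological
complexity of a euclidean neighborhood retract. The original proof depends on
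the theory of equivariant neighborhood retracts. We replace that theory by a
formula: sort the given points into groups as tightly as possible, and average
each group. The argument applies unchanged to all metrizable absolute
neighborhood retracts. We also record a short proof of the bounds
$\cat(X^{n-1})\le\TC_n(X)\le\cat(X^n)$.
\end{abstract}
\maketitle

{\small {\it 2020 Mathematics Subject Classification:}
Primary 55M30. Secondary 55M15, 55R80.}

\tableofcontents

\section{Introduction, main result, and organization}\label{intro}

Suppose that a robot with space of states $X$ has to be steered through $n$
prescribed states. Usually no single rule does this continuously in the
prescribed states. The {\it $n$-th topological complexity} $\TC_n(X)$, due to
Farber~\cite{F} for $n=2$ and to Rudyak~\cite{R} in general, is one less than
the number of continuous rules that are needed.

\m
One may also ask that the rules ignore the order in which the states are
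listed. Basabe, Gonz\'alez, Rudyak, and Tamaki~\cite{BGRT}, extending work of
Farber and Grant~\cite{FG}, measure the cost of this requirement in two ways.
The homotopy invariant $\STC_n(X)$ counts equivariant rules on the whole of
$X^n$. The Schwarz genus of a fibration $\eps_i$ counts rules on the space of
unordered sets of $i$ distinct states. (Definitions are in
Section~\ref{s:prel}.) The subject of this paper is the result that ties the
two together, \cite[Theorem~4.8]{BGRT}:

\m
{\bf Theorem} (Basabe--Gonz\'alez--Rudyak--Tamaki). {\it For $n\ge2$, every
euclidean neighborhood retract $($ENR\/$)$ $X$ satisfies}
\[
\Sv(\eps_n)\le\STC_n(X)\le\Sv(\eps_2)+\cdots+\Sv(\eps_n)+n-1.
\]

\m
The right-hand side is, by definition, the symmetric topological complexity
$\TC^S_n(X)$. The proof in~\cite{BGRT} stratifies $X^n$ by the number of
distinct coordinates, and the difficulty is to extend an equivariant rule from
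a stratum to an open set. For this, Jaworowski's characterization of
equivariant ENR's~\cite{J} is applied twice, to symmetric open subsets of the
strata and to $X^n$, each time after an analysis of the fixed points of all
subgroups of $\Si_n$. The Tietze--Gleason theorem then supplies equivariant
retractions inside a common orthogonal representation. We know of no other
earlier proof for $n\ge3$.

\m
In Section~\ref{s:sym} we keep the stratification and the count of rules
from~\cite{BGRT}, but we write the extension down explicitly
(formula~\eqref{eq:S}). It involves only arithmetic means and one ordinary
retraction onto $X$. No equivariant extension theorem, fixed point set, or
property of the strata as retracts is needed. Finite dimensionality plays no
role either, so that Theorem~\ref{t:main} holds for every metrizable absolute
neighborhood retract (ANR).

\m
The ingredients of the formula are familiar. Retracting straight segments is a
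classical device~\cite[Section~IV.8]{D}, used with equivariant retractions
in~\cite{BGRT} and in~\cite[Section~2]{G}. A symmetric rule near the diagonal
of $X\times X$, which is all that the case $n=2$ requires, goes back to the
proof of~\cite[Corollary~9]{FG}. Choosing a cheapest partition and replacing
its parts by their means is the idea of $k$-means clustering. Clusters have
also been used to retract spaces of finite subsets~\cite{K}, and to describe
symmetric powers near the fat diagonal~\cite[Section~2]{SZ}. Our contribution
is to observe that these elementary devices suffice for the theorem.

\m
The introduction of~\cite{BGRT} singles out another statement, the bounds
$\cat(X^{n-1})\le\TC_n(X)\le\cat(X^n)$. We prove these too, for all
path-connected spaces, in Section~\ref{s:cat}. Here short proofs already exist:
Lupton and Scherer~\cite[Lemma~2.1 and Proposition~3.1]{LS} use a pull-back of
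fibrations, and Borat and Vergili~\cite[Section~3]{BV} use the homotopic
distance of Mac\'{\i}as-Virg\'os and Mosquera-Lois~\cite{MM}. Our version
avoids pull-backs and homotopy lifting, but it is a condensation of those
arguments and we claim no new idea for it.

\section{Preliminaries on notation}\label{s:prel}

Throughout, $X$ is nonempty, $I=[0,1]$, and $[n]=\{1,\ldots,n\}$. For an
$i$-tuple $y$ and a function $f\colon[n]\to[i]$, we write
\[
yf=(y_{f(1)},\ldots,y_{f(n)}).
\]
This is composition of functions, so it is associative. When $f$ is a
permutation it gives the action of $\Si_n$ on $X^n$. Invariant subsets are
called {\it symmetric}.

\m
Let $J_n$ be the union of $n$ copies of $I$ glued at $0$, and let
$e_n\colon X^{J_n}\to X^n$ evaluate at the $n$ free ends. We regard a point of
$X^{J_n}$ as a path in $X^n$ that starts on the diagonal
$\{(z,\ldots,z):z\in X\}$, so that $e_n$ gives its final point. By the
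exponential law, local sections and equivariant local sections of $e_n$ then
take the following form.

\begin{defin}\label{d:planner}
A {\it planner} on $U\subset X^n$ is a continuous map
$s\colon U\times I\to X^n$ such that $s(x,0)$ lies on the diagonal and
$s(x,1)=x$ for all $x\in U$. It is {\it symmetric} if $U$ is symmetric and
$s(x\sigma,t)=s(x,t)\sigma$ for all $\sigma\in\Si_n$.
\end{defin}

\begin{defin}\label{d:invariants}
Each invariant below is the least $k$ for which the indicated space is a union
of $k+1$ open sets of the indicated kind:
\begin{itemize}
\item $\cat(X)$: the space $X$, and sets contractible in $X$;
\item $\TC_n(X)$: the space $X^n$, and sets with a planner;
\item $\STC_n(X)$: the space $X^n$, and sets with a symmetric planner;
\item $\Sv(p)$: the target of the map $p$, and sets over which $p$ has a
section up to homotopy.
\end{itemize}
The value is $\infty$ if there is no such $k$, and $-1$ if the space to be
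covered is empty.
\end{defin}

Let $\CF_n(X)\subset X^n$ consist of the tuples with pairwise distinct
coordinates. Passing to orbits, $e_n$ induces
\[
\eps_n\colon e_n^{-1}(\CF_n(X))/\Si_n\longrightarrow\B_n(X)=\CF_n(X)/\Si_n.
\]
We finish the section by restating $\Sv(\eps_n)$ in terms of planners. This is
standard (compare \cite[Lemma~8]{FG} and \cite[Section~2]{BGRT}), and the proof
is included for completeness. Note that the paths of a planner on a subset of
$\CF_n(X)$ are allowed to leave $\CF_n(X)$.

\begin{lemma}\label{l:genus}
For a Hausdorff space $X$, $\Sv(\eps_n)$ is the least $k$ for which $\CF_n(X)$
is a union of $k+1$ open sets with symmetric planners.
\end{lemma}

\begin{proof}
The finite group $\Si_n$ acts freely on the Hausdorff spaces
$e_n^{-1}(\CF_n(X))$ and $\CF_n(X)$. Both orbit maps are therefore principal
$\Si_n$-coverings, and the equivariant map $e_n$ identifies the first with the
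pull-back of the second along $\eps_n$. Hence sections of $\eps_n$ over an open
set $B$ amount to symmetric planners on the inverse image of $B$ in $\CF_n(X)$.

\smallskip
It remains to turn a homotopy section $u$ over $B$ into a section. Let $H$ be a
homotopy from $\eps_nu$ to the inclusion of $B$. Represent $u(b)$ by a path
$\gamma$, and prolong $\gamma$ by the lift of $H(b,-)$ to $\CF_n(X)$ that
starts at $\gamma(1)$. The orbit of the resulting path lies over $b$ and does
not depend on the representative. It is continuous in $b$, because $\gamma$ can
locally be chosen continuously and coverings lift homotopies.
\end{proof}

\section{Category bounds for higher topological complexity}\label{s:cat}

This section is independent of the next one.

\begin{thm}[{\cite[Corollary~3.3]{BGRT}}]\label{t:cat}
If $X$ is path-connected and $n\ge2$, then
\[
\cat(X^{n-1})\le\TC_n(X)\le\cat(X^n).
\]
\end{thm}

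\begin{proof}
Fix $z\in X$, and read homotopies one coordinate at a time. A subset of a
cartesian power of $X$ has a planner if and only if the coordinate projections,
restricted to it, are homotopic to one another (cf.~\cite{BV,MM}). It is
contractible in that power if and only if they are all homotopic to the
constant map $z$. The second condition implies the first, which gives the upper
bound. If $U\subset X^n$ satisfies the first condition, then
$\{v\in X^{n-1}:(z,v)\in U\}$ satisfies the second, since the first coordinate
of $(z,v)$ is $z$. Applying this to each member of an open cover of $X^n$ gives
the lower bound.
\end{proof}

\section{Comparison of the symmetric complexities}\label{s:sym}

\begin{thm}\label{t:main}
Let $X$ be a retract of an open subset $O$ of a real normed space $E$. Then,
for $n\ge2$,
\begin{equation}\label{eq:main}
\Sv(\eps_n)\le\STC_n(X)\le\Sv(\eps_2)+\cdots+\Sv(\eps_n)+n-1.
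\end{equation}
\end{thm}

\begin{rem}
An ENR is, by definition, homeomorphic to such a space with $E=\mathbb R^N$, so
Theorem~\ref{t:main} contains the theorem stated in the introduction. It also
covers every metrizable ANR, because every metric space is isometric to a
closed subset of a normed space~\cite{AE}.
\end{rem}

The left-hand inequality in~\eqref{eq:main} is immediate from
Lemma~\ref{l:genus}: restrict symmetric planners to the open symmetric set
$\CF_n(X)$. For the right-hand one we fix a retraction $r\colon O\to X$, which
we apply to tuples coordinatewise, and convert planners for $i$ distinct points
into planners for $n$ points. The following case shows the idea.

\begin{ex}
Take $i=2$ and $n=3$, and suppose that $x_1,x_2$ are strictly closer together
than either of the other two pairs in $(x_1,x_2,x_3)$. Let $b$ be their
midpoint. Run a given planner for two points until it reaches $(r(b),x_3)$,
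with the first two coordinates travelling together. Then separate these two
along the images under $r$ of the segments from $b$ to $x_1$ and to $x_2$. The
triples for which this makes sense form an open set. A triple has at most one
strictly closest pair, so the recipes for the three pairs never conflict.
\end{ex}

\begin{prop}\label{p:average}
Let $X$ be as in Theorem~{\em\ref{t:main}}, let $1\le i\le n$, and let $s$ be a
symmetric planner on an open set $W\subset\CF_i(X)$. Then there is a symmetric
planner on an open set $U\subset X^n$ that contains $yf$ for every $y\in W$ and
every surjection $f\colon[n]\to[i]$.
\end{prop}

\begin{proof}
The letters $f,g$ denote surjections $[n]\to[i]$. Write $f\sim g$ if $f=\tau g$
for some $\tau\in\Si_i$, that is, if their fibers form the same partition of
$[n]$. For $x\in X^n$, let $m_f(x)\in E^i$ be the tuple whose $a$-th coordinate
is the arithmetic mean of the $x_j$ with $f(j)=a$, and put
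\[
c_f(x)=\sum_{f(j)=f(k)}\|x_j-x_k\|,\qquad
\ell_f(x,t)=(1-t)\,m_f(x)f+t\,x\in E^n.
\]
Let $U_f$ be the set of those $x\in X^n$ for which
\begin{enumerate}[(a)]
\item $c_f(x)<c_g(x)$ for all $g\not\sim f$;
\item $\ell_f(x,t)\in O^n$ for all $t\in I$;
\item $r(m_f(x))\in W$.
\end{enumerate}
Condition (c) makes sense because (b), at $t=0$, gives $m_f(x)\in O^i$. The set
$U_f$ is open, since there are finitely many $g$ and $I$ is compact. On it
define
\begin{equation}\label{eq:S}
S_f(x,t)=
\begin{cases}
s\bigl(r(m_f(x)),2t\bigr)f, & 0\le t\le 1/2,\\[1mm]
r\bigl(\ell_f(x,2t-1)\bigr), & 1/2\le t\le 1.
\end{cases}
\end{equation}
Both expressions equal $r(m_f(x))f$ at $t=1/2$. The path starts on the diagonal
and ends at $r(x)=x$, so $S_f$ is a planner on $U_f$.

\smallskip
We now assemble these planners. For $\sigma\in\Si_n$ and $\tau\in\Si_i$,
reindexing the sums gives
\[
c_{\tau f\sigma}(x\sigma)=c_f(x),\qquad
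m_{\tau f\sigma}(x\sigma)=m_f(x)\tau^{-1},
\]
and hence $\ell_{\tau f\sigma}(x\sigma,t)=\ell_f(x,t)\sigma$. The bijection
$g\mapsto\tau g\sigma$ respects $\sim$, and $W$ and $s$ are symmetric, so
\begin{equation}\label{eq:equiv}
U_{\tau f\sigma}=U_f\,\sigma,\qquad
S_{\tau f\sigma}(x\sigma,t)=S_f(x,t)\sigma.
\end{equation}
If $f\sim g$, then~\eqref{eq:equiv} with $\sigma=1$ gives $U_f=U_g$ and
$S_f=S_g$. If $f\not\sim g$, then $U_f$ and $U_g$ are disjoint by~(a). Thus the
$S_f$ define a planner on the open set $U=\bigcup_fU_f$, and it is symmetric
by~\eqref{eq:equiv} with $\tau=1$.

\smallskip
Finally, let $x=yf$ with $y\in W$. Then $m_f(x)=y$ and $\ell_f(x,t)=x$, so (b)
and (c) hold. Also $c_f(x)=0$. If $c_g(x)=0$ as well, then $f$ is constant on
the fibers of $g$, because the coordinates of $y$ are distinct. In that case
$f=\tau g$ for a map $\tau\colon[i]\to[i]$ which is onto, hence a permutation.
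So (a) holds too, and $x\in U_f$.
\end{proof}

\begin{proof}[End of the proof of Theorem~{\em\ref{t:main}}]
We may assume that $\Sv(\eps_i)$ is finite for $2\le i\le n$. Note that
$\Sv(\eps_1)=0$, since constant paths form a planner on $\CF_1(X)=X$. For each
$i\in[n]$, use Lemma~\ref{l:genus} to cover $\CF_i(X)$ by $\Sv(\eps_i)+1$ open
sets with symmetric planners, and apply Proposition~\ref{p:average} to each of
them. This yields
\[
\Sv(\eps_2)+\cdots+\Sv(\eps_n)+n
\]
open subsets of $X^n$ with symmetric planners. They cover $X^n$, because a
tuple with exactly $i$ distinct coordinates has the form $yf$ with
$y\in\CF_i(X)$ and $f\colon[n]\to[i]$ onto.
\end{proof}

\end{document}
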